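# Secretly Chopped Balanced Receiver for CV-QKD Beyond the Clearance Limit

Claude

*Autonomous unpublished manuscript*

*Abstract* — In continuous-variable quantum key distribution (CV-QKD), untrusted amplifier noise limits the key rate and the reach. We prove that better amplifiers can only postpone this limit. If the eavesdropper knows electronic noise of variance $v$ shot-noise units, a conventional receiver gives no reverse-reconciliation key at transmittances $T\le v/(1+v)$. We then remove the limit by reversing the local oscillator field with a secret random bit in every symbol. The eavesdropper may now even choose the noise. Against collective attacks, the asymptotic key rate is at least that of a noise-free receiver whose reconciliation efficiency is lowered by $3.2v$, for every loss and channel noise. On a pure-loss fiber, a key rate proportional to $T$ is obtained at all distances and at any clearance. For a published monolithic receiver with 29 dB clearance, at least 97% of the noise-free rate is retained at the operating points evaluated, up to 111 km.

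## I. Introduction

CV-QKD uses telecom lasers and balanced photodetectors, which makes it well suited to chip integration. Its signals are weak, however, and the noise of the transimpedance amplifier (TIA) competes with them. In the untrusted receiver scenario, this noise is attributed to the eavesdropper, Eve [1].

Milovančev and Vokić addressed the problem through monolithic integration [2]. Their simulated 1.5 GHz receiver has an input-referred noise of 31.9 nA, about 70% below its wire-bonded counterpart, and a quantum-to-classical clearance of 29 dB. They estimate a reach of 20 km at 1 Mbit/s, or 27 km with improved photonics. Their faster designs are considerably noisier, so speed has to be traded against reach.

In this work we leave the TIA as it is and make its noise almost useless to Eve. The receiver, Bob, multiplies the local oscillator (LO) field by a secret sign. The optical signal is multiplied by this sign and the amplifier noise is not. Section II shows that no conventional receiver can avoid a loss limit set by its clearance. Section III describes the chopped receiver and proves its security, and Section IV compares key rates. The work is analytical, and all new numbers are evaluations of the formulas given.

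## II. State-of-the-Art Receivers and Noise Models

Table I lists leading integrated receivers. The highest peak clearances are around 30 dB.

TABLE I. INTEGRATED BALANCED RECEIVERS

| Receiver | BW [GHz] | Peak clearance [dB] |
|---|---|---|
| GaAs pHEMT [3] | 1.5 | 28 |
| Monolithic BiCMOS [4] | 15.3 | 12 |
| Monolithic BiCMOS, simulated [2] | 1.48 | 29 |
| Capacitive-feedback CMOS [5] | 7.6 | 27 |
| InP photodiodes with SiGe TIA [6] | 0.51 | > 30 |

To relate clearance to key rate, we use shot-noise units and natural logarithms. The sender, Alice, prepares coherent states with Gaussian modulation of variance $V$ per quadrature. Bob measures a random quadrature $\theta\in\{x,p\}$, which he later announces. We write $X$ for the ideal outcome and $\alpha$ for Alice's value in that quadrature. The transmittance $T$ includes all receiver losses, and $\xi$ is the optical excess noise at the photodiodes. The clearance is $1/v$. Define

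$$a=1+V,\qquad b=1+TV+\xi,\qquad c^2=T(a^2-1),$$

$$s=\frac{TV}{1+\xi+v},\qquad I=\tfrac12\ln(1+s).$$

The Holevo bound for a noise-free receiver is [1]

$$\chi(T,\xi)=g(\nu_1)+g(\nu_2)-g(\nu_3), \tag{1}$$

where

$$\nu_{1,2}=\tfrac12\Big[\sqrt{(a+b)^2-4c^2}\pm(a-b)\Big],\qquad \nu_3=\sqrt{a(a-c^2/b)},$$

and $g(\nu)=\frac{\nu+1}{2}\ln\frac{\nu+1}{2}-\frac{\nu-1}{2}\ln\frac{\nu-1}{2}$. With reconciliation efficiency $\beta\le1$, that receiver achieves $K_0=\beta I_0-\chi(T,\xi)$, where $I_0$ is the value of $I$ at $v=0$.

A real receiver outputs $Z=X+N$. The electronic noise $N$ has been treated in three ways:

- **Trusted noise** [7]. Eve neither knows nor influences $N$. This gives the best rates, but the unpredictability of amplifier noise is hard to justify [8].
- **Untrusted noise** [1], [2]. The noise is counted as channel noise, so that
$$K_{\rm unt}=\beta I-\chi(T,\xi+v). \tag{2}$$
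- **Known noise.** In the calibrated model of Pan, Monokandylos and Qi [8], Eve knows $N$ but cannot alter it.

The heterodyne analysis in [8] concludes that known noise leaves Eve's information unchanged. However, $N$ is part of Bob's raw key. If $E$ is Eve's system from the channel attack, the chain rule gives $I(Z;N,E)=I(Z;N)+I(X;E)$. The rate for this model, in homodyne form, is therefore

$$K_{\rm known}=\beta I-\chi(T,\xi)-\tfrac12\ln(1+v/b). \tag{3}$$

The last term has no counterpart in [8]. It does not vanish as $T\to0$, and no one-way post-processing by Bob can remove the resulting limit.

**Proposition 1 (clearance limit).** Let the channel be pure loss, and let Eve hold the lost light and know the independent Gaussian noise $N$. If

$$T\le\frac{v}{1+v}\cdot\frac{1+V}{V}, \tag{4}$$

then no protocol with one-way communication from Bob to Alice yields a secret key. In particular, for $T\le v/(1+v)$ there is no key at any $V$, with either homodyne or heterodyne detection.

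*Proof.* We use the standard degraded-source argument [9]. Eve measures the lost light in the announced quadrature. Her result $R$ is $\sqrt{1-T}\,\alpha$ plus independent noise of unit variance. Her estimate $U=\mathbb E[Z|R,N]$ has variance

$$\operatorname{Var}U=v+TV\,\frac{(1-T)V}{1+(1-T)V},$$

and $\operatorname{Cov}(U,Z)=\operatorname{Var}U$. Condition (4) is equivalent to $\operatorname{Var}U\ge TV$.

Eve forms $\alpha'=\sqrt T\,VU/\operatorname{Var}U+G$, where $G$ is independent Gaussian noise of variance $V-TV^2/\operatorname{Var}U\ge0$. Then $(\alpha',Z)$ has the same distribution as $(\alpha,Z)$. Alice's other quadrature is independent of Bob's data, so Eve can draw a substitute for it. By running Alice's decoder, she recovers Bob's key with the same probability as Alice.

For heterodyne detection, Eve heterodynes as well. The argument then applies to each quadrature with $V/2$ in place of $V$. ∎

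Excess noise does not lift the limit, because Eve can produce it by displacements that she knows, which only increases $v$. A clearance of $Q$ dB thus restricts the total loss to about $Q$ dB. For the receiver of [2], with 4.55 dB of internal loss and 0.23 dB/km fiber, no key exists beyond 107 km. To pass this limit at a given clearance, we change the receiver ahead of the amplifier.

## III. Design of a Secretly Chopped CV-QKD Receiver

### A. Receiver and security model

A Mach-Zehnder modulator, biased at its null, is placed in the LO path. In each symbol it multiplies the LO field by $S\sqrt u$. The sign $S=\pm1$ is uniformly random. The power level $u$ is 1 in key rounds and is drawn from $\{0,\frac12,1\}$ in randomly placed test rounds, which form a vanishing fraction of all rounds. The signal path gains no additional loss. The difference photocurrent and the receiver output are

$$W=S\sqrt u\,X,\qquad Z=W+N. \tag{5}$$

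Bob can compute the demodulated value $Y=SZ=\sqrt u\,X+SN$. Two raw keys are available:

- **Sign key.** Bob publishes the amplifier output $Z$ and keeps $S$ as the raw key.
- **Full key.** Bob keeps $Z$ private and uses $Y$ as the raw key.

The ingredients have precedents. Chopping against amplifier disturbances goes back to Dicke [10]. In discrete-variable QKD, secret receiver settings are used to hide bit values from imperfect detectors [11], [12]. The sign key is the one-dimensional case of multidimensional reconciliation [13], except that the random sign is applied optically, before the noise enters. Random attenuation has been used for real-time noise calibration [14]. Our contribution is the proof that this combination removes the clearance limit, together with the rate bounds below.

As in [2], we consider asymptotic rates under collective attacks and neglect quantization noise and residual common-mode noise. The assumptions are:

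1. The optical front end performs an ideal homodyne measurement with a known shot-noise unit. All losses preceding it are given to Eve.
2. The electronic noise is additive, as in (5). It is a classical variable contained in Eve's system $E$. She may choose its distribution and correlate it arbitrarily with her attack on the channel. Fourth moments are finite.
3. The settings $(\theta,S,u)$ are independent of Eve's attack, including $N$, and do not leak from the modulator.

Assumption 3 is the price of the method, and (2) does not need it. It requires a shielded driver and optical isolation against LO light reflected into the channel.

### B. Parameter estimation

Let $\langle\cdot\rangle$ denote expectation, averaged over $\theta$. The sign $S$ is independent of $(\alpha,X,N)$, so all terms odd in $S$ vanish:

$$\langle Y^2\rangle_u=u\langle X^2\rangle+\langle N^2\rangle,$$

$$m(u):=\langle Y^4\rangle_u=u^2\langle X^4\rangle+6u\langle X^2N^2\rangle+\langle N^4\rangle .$$

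The test rounds therefore determine, for any attack,

$$v:=\langle N^2\rangle=\langle Y^2\rangle_0,\qquad b:=\langle X^2\rangle=\langle Y^2\rangle_1-v,$$

$$\sqrt T\,V:=\langle\alpha X\rangle=\langle\alpha Y\rangle_1, \tag{6}$$

$$M:=\langle N^2Y^2\rangle_1=\tfrac16\big[4m(\tfrac12)-m(1)+3m(0)\big].$$

We set $\xi=b-1-TV$. Eve cannot use $N$ to cancel part of her optical noise, since the cross term $\langle SXN\rangle$ is zero.

### C. Bound on Eve's information

We use the entanglement-based picture [1], in which Alice heterodynes mode $A$ of a two-mode squeezed vacuum and Bob receives mode $B$. The state $\rho_{AB}$ satisfies

$$\tfrac12\langle x_A^2+p_A^2\rangle=a,\quad \tfrac12\langle x_B^2+p_B^2\rangle=b,\quad \tfrac12\langle x_Ax_B-p_Ap_B\rangle=c .$$

We write $H$ for entropy, $D$ for quantum relative entropy, and $q$ for the centered Gaussian density of variance $b$. All information quantities below are conditioned on, and averaged over, $\theta$. We need a slightly strengthened form of the Gaussian optimality theorem [15], [16], and include its proof.

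**Lemma 1.** For every attack, $D(\rho_{XE}\,\|\,q\otimes\rho_E)\le\chi(T,\xi)$.

*Proof.* Let $\sigma$ be the centered Gaussian state with covariance blocks $a\mathbb 1$, $b\mathbb 1$ and $c\,\mathrm{diag}(1,-1)$. This covariance matrix is physical. It is the average of the second-moment matrix of $\rho_{AB}$ over opposite phase rotations of the two modes and over transposition. Assume first that $\sigma$ has full rank.

By data processing we may let $E$ purify $\rho_{AB}$. Let $f$ be the density of $X$. Given $X=x$, the state of $AE$ is pure, so

$$D(\rho_{XE}\|q\otimes\rho_E)=D(f\|q)+H(\rho_{AB})-\int f(x)H(\rho_{A|x})\,dx. \tag{7}$$

Data processing under Bob's measurement gives

$$D(\rho_{AB}\|\sigma)\ge D(f\|q)+\int f(x)D(\rho_{A|x}\|\sigma_{A|x})\,dx.$$

Expanding the quantum relative entropies shows that (7) is at most

$$-\operatorname{Tr}\rho_{AB}\ln\sigma+\int f(x)\operatorname{Tr}\rho_{A|x}\ln\sigma_{A|x}\,dx. \tag{8}$$

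The operator $\ln\sigma$ is a constant plus a linear combination of $x_A^2+p_A^2$, $x_B^2+p_B^2$ and $x_Ax_B-p_Ap_B$. For $\theta=x$, the integral in (8) is a constant plus a combination of $\langle(x_A-\frac cb x_B)^2\rangle$ and $\langle p_A^2\rangle$. For $\theta=p$, the same coefficients multiply $\langle(p_A+\frac cb p_B)^2\rangle$ and $\langle x_A^2\rangle$.

The average of (8) over $\theta$ thus depends on $\rho_{AB}$ only through $a,b,c$. It can be evaluated at $\rho_{AB}=\sigma$, where it equals $H(\sigma)-H(\sigma_{A|x})=\chi$.

Now suppose that $\sigma$ does not have full rank. If $b=1$, mode $B$ is the vacuum and both sides vanish. Otherwise, replace $\rho_{AB}$ with probability $\epsilon$ by a product of thermal states of variances $a$ and $b$, and tell Eve when this happens. The left side is multiplied by $1-\epsilon$. The new $\sigma$ has parameters $(a,b,(1-\epsilon)c)$ and full rank. Letting $\epsilon\to0$ completes the proof, as (1) is continuous. ∎

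Key rates follow from the Devetak–Winter theorem [17]. A raw key $\kappa$ yields $H(\kappa|\text{Eve})$ per symbol, minus the error-correction leakage. At efficiency $\beta$, the leakage is $H(\kappa)-\beta I(\kappa;\text{Alice})$.

**Theorem 1 (sign key).** Even if Eve is given the photocurrent $W$,

$$H(S|W,E)\ge\ln2-\chi(T,\xi).$$

The sign key therefore achieves

$$K_{\rm sign}=\beta I(S;\alpha,Z)-\chi(T,\xi). \tag{9}$$

*Proof.* Consider the map that draws a uniform $S$ and sends $x$ to $(S,Sx)$. It takes $\rho_{XE}$ to $\rho_{SWE}$. Since $q$ is even, it takes $q\otimes\rho_E$ to $\pi\otimes q\otimes\rho_E$, where $\pi$ is the uniform distribution of a bit. By Lemma 1 and data processing,

$$\chi\ge D(\rho_{SWE}\|\pi\otimes q\otimes\rho_E)=\ln2-H(S|W,E)+D(\rho_{WE}\|q\otimes\rho_E).$$

The last term is nonnegative. The public value $Z$ is a function of $W$ and $E$, so (9) follows. ∎

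The electronic noise has disappeared from Eve's term. The sign key discards the information carried by $|Y|$, which matters at short distances. The full key keeps it at a small cost.

**Theorem 2 (full key).** In the limit of fine quantization, the full key achieves

$$K_{\rm full}=\beta I(\alpha;Y)-\chi(T,\xi)-\Delta, \tag{10}$$

$$\Delta=\tfrac12\ln\Big(1+\frac vb\Big)-\frac vb+\frac{M}{2b^2}.$$

*Proof.* Given $N=n$, the map $x\mapsto x+Sn$ takes $q$ to

$$q_n(y)=q(y)\,e^{-n^2/2b}\cosh(ny/b).$$

Let $h(Y|E)=-D(\rho_{YE}\|dy\otimes\rho_E)$ be the differential conditional entropy [18]. We apply data processing for each $n$ and then average. Since $N$ is a classical part of $E$, Lemma 1 gives

$$-h(Y|E)-\langle\ln q_N(Y)\rangle\le D(\rho_{XE}\|q\otimes\rho_E)\le\chi.$$

Using $\ln\cosh t\le t^2/2$ and $\langle Y^2+N^2\rangle=b+2v$, we obtain

$$h(Y|E)\ge\tfrac12\ln(2\pi e\,b)+\frac vb-\frac{M}{2b^2}-\chi.$$

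Quantize $Y$ with bin width $\delta$. By data processing, Eve's uncertainty is at least $h(Y|E)-\ln\delta$. As $\delta\to0$, the leakage is at most $\frac12\ln[2\pi e(b+v)]-\ln\delta-\beta I(\alpha;Y)+o(1)$. Subtracting gives (10). ∎

## IV. Key Rate and Reach Estimation

We now evaluate (9) and (10) when the observed statistics are those of a Gaussian link with independent Gaussian amplifier noise. Security does not depend on this choice, because Theorems 1 and 2 use only the measured quantities (6).

**Theorem 3.** For every $0<T\le1$, $\xi\ge0$, $V>0$ and $v\ge0$, the better of the two keys has rate

$$K_{\rm chop}\ge(\beta-3.2\,v)\,I_0-\chi(T,\xi). \tag{11}$$

Moreover, for $\xi=0$ and any $v$ and $\beta>0$, there are $V>0$ and $k>0$ such that $K_{\rm chop}\ge kT$ for all $0<T\le1$.

*Proof.* For the full key, $I(\alpha;Y)=I$ and $M=vb+3v^2$. Hence

$$\Delta=\tfrac12\ln\Big(1+\frac vb\Big)-\frac{v}{2b}+\frac{3v^2}{2b^2}\le\frac{3v^2}{2b^2}. \tag{12}$$

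Since $I\ge s/[2(1+s)]$ and $b\ge1+s$, it follows that $\Delta\le(3v^2/s)\,I$.

For the sign key, $Z$ is independent of $S$. Given $Z$, Alice's value $\alpha$ is the output of a binary-input Gaussian channel with input $S$. Its signal-to-noise ratio is $\gamma=sG^2$, where $G=Z/\sqrt{b+v}$ is standard normal.

Write that channel as $R=\sqrt\gamma\,S+{}$unit noise, with mutual information $C(\gamma)$. Then $\mathbb E[S|R]=\tanh(\sqrt\gamma R)$, and the I-MMSE identity [19] states that

$$C'(\gamma)=\tfrac12\big[1-\langle\tanh^2(\sqrt\gamma R)\rangle\big].$$

Because $\tanh^2t\le t\tanh t$, the average is at most $\sqrt\gamma\,\langle R\,\mathbb E[S|R]\rangle=\gamma$. Thus $C(\gamma)\ge\gamma/2-\gamma^2/4$. Averaging with $\langle G^4\rangle=3$ gives

$$I(S;\alpha,Z)\ge\frac s2-\frac{3s^2}{4}. \tag{13}$$

Since $I\le s/2$ and mutual information is nonnegative, (13) implies $I(S;\alpha,Z)\ge(1-3s/2)I$.

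Combining the two keys,

$$K_{\rm chop}\ge\beta I-\chi-I\min\Big\{\frac{3s}{2},\frac{3v^2}{s}\Big\}\ge\beta I-\chi-\frac{3v}{\sqrt2}\,I .$$

Concavity of the logarithm gives $I_0/(1+v)\le I\le I_0$. As $1+3/\sqrt2<3.2$, this proves (11).

For $\xi=0$, put $\mu=(1-T)V$ and $r=TV/(1+TV)$. Then (1) equals $F(r)$, where

$$F(t)=g(1+\mu)-g\Big(\sqrt{(1+\mu)(1+\mu-\mu t)}\Big),\qquad 0\le t\le1 .$$

The function $g$ is concave and increasing, so $F$ is convex. Also $F(0)=0$ and $F(1)\le g(1+V)$. Therefore $\chi\le rF(1)\le TV\,g(1+V)$. With (13) and $s\le V$,

$$K_{\rm sign}\ge TV\left[\frac{\beta\,(1-3V/2)}{2(1+v)}-g(1+V)\right].$$

The bracket is positive for small $V$, because $g(1)=0$. ∎

In (3), the noise penalty remains finite while the signal fades. In (11), it shrinks in proportion to the signal. At 29 dB clearance, it amounts to at most a reduction of $\beta$ from 0.96 to 0.956.

Theorem 3 also confirms that the last term of (3) cannot be dropped. Since $I\ge I(S;\alpha,Z)$, the formula without that term would promise a key in the region excluded by Proposition 1. Chopping makes that rate attainable up to $\Delta=O(v^2)$, even when Eve controls the noise.

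Table II uses the parameters of [2]: $V=6$, $\beta=0.96$, 0.23 dB/km fiber and 4.55 dB receiver loss. The 1.48 GHz design has $v=0.00126$. Scaling by the square of the reported noise densities, 3.2 and 0.89 pA/√Hz, gives $v=0.0163$ for the 10.05 GHz design. The first row has strong channel noise, and the others have 0.01 shot-noise units referred to the channel input. The conventional rates are recomputed from (2) and (3) with the same parameters.

TABLE II. KEY RATES IN $10^{-3}$ BIT PER SYMBOL

| Design | Length [km] | $T$ | $\xi$ | Untrusted (2) | Known noise (3) | **Chopped** | Noise-free |
|---|---|---|---|---|---|---|---|
| 1.48 GHz | 11 | 0.2 | 0.02 | 12.4 | 16.1 | **16.5** | 17.0 |
| | 24 | 0.1 | $10^{-3}$ | 34.9 | 40.8 | **41.4** | 41.7 |
| | 67 | 0.01 | $10^{-4}$ | 0 | 2.57 | **3.43** | 3.48 |
| | 111 | 0.001 | $10^{-5}$ | 0† | 0† | **0.317** | 0.325 |
| 10.05 GHz | 11 | 0.2 | 0.02 | 0 | 5.8 | **11.0** | 17.0 |
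| | 24 | 0.1 | $10^{-3}$ | 0 | 30.3 | **37.4** | 41.7 |
| | 67 | 0.01 | $10^{-4}$ | 0† | 0† | **2.42** | 3.48 |
| | 111 | 0.001 | $10^{-5}$ | 0† | 0† | **0.235** | 0.325 |

A zero means that the formula is negative. † marks points at which Proposition 1 excludes any reverse-reconciliation key. The last chopped entry uses (9) and (13), and the others use (10) and (12).

The gain can be expressed as an equivalent noise reduction. At 67 km, the untrusted rate (2) matches the chopped 1.48 GHz receiver only at a clearance of about 51 dB. At equal LO power, this would require a noise current about 13 times lower than that of [2].

Chopping also makes the fast design usable. We keep the ratio of symbol rate to bandwidth used in [2], so that 250 MBd becomes 1.7 GBd. At 24 km, the chopped 10.05 GHz receiver then gives about 63 Mbit/s. Under (2), the 1.48, 4.95 and 10.05 GHz monolithic designs give about 8.7 Mbit/s, 13 Mbit/s and no key, respectively. At 67 km, the chopped fast receiver still gives about 4 Mbit/s. These figures presume that the modulators and the post-processing sustain the symbol rate.

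## V. Conclusion

With noise known to the eavesdropper, a conventional CV-QKD receiver cannot tolerate a loss much greater than its clearance. Secret chopping of the LO removes this limit. Electronic noise, even if chosen by Eve, then costs at most $3.2v$ in reconciliation efficiency at any distance, and TIAs can be designed for bandwidth with far less regard to noise.

Optical excess noise still limits the reach, and the trusted-noise model can give higher rates where its stronger assumption holds. The method needs a secret LO modulator running at the symbol rate and an amplifier operating in its linear range. A finite-size analysis against general attacks and an experimental test remain to be done.
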